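# Subquadratic planar and outerplanar universal graphs for trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an outerplanar graph with $O(n^{1.98})$ vertices and a planar graph with $O(n^{1.725})$ vertices, each containing every $n$-vertex tree as a subgraph. The previous bound in both cases was $O(n^{2.623})$, due to Bergold, Iršič, Lauff, Orthaber, Scheucher and Wesolek, who asked whether a quadratic number of vertices suffices. We also show that outerplanar hosts need $\Omega(n^{1.48})$ vertices and planar hosts need $\Omega(n^{1.29})$.

## 1. Introduction

A graph is *$n$-universal* if it contains every $n$-vertex tree, and hence every smaller tree, as a subgraph. Let $u_{\rm pl}(n)$ and $u_{\rm op}(n)$ be the minimum numbers of vertices of an $n$-universal planar graph and outerplanar graph, respectively.

### Previous results

Bergold et al. [2] proved that
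$$u_{\rm pl}(n)\le u_{\rm op}(n)=O\big(n^{\log_2(3+\sqrt{10})}\big),\qquad \log_2(3+\sqrt{10})\approx 2.623.$$
They asked whether there is a planar universal graph with a quadratic number of vertices. I know of no later improvement of their exponent. Bastide et al. [1] subsequently obtained planar hosts of polynomial order that contain all trees as induced subgraphs.

The best previous lower bound I know is $\Omega(n\log n)$. It follows from Chung and Graham's $\Omega(n\log n)$ bound on the number of edges of an $n$-universal graph [3].

A related problem asks for a rooted tree containing all rooted $n$-vertex trees as topological minors. For that problem, Gawrychowski and Łopuszański [4] proved the bounds $O(n^{2.318})$ and $\Omega(n^{2.174})$. The hosts constructed here are smaller than any such tree can be.

### New results

**Theorem 1.** $u_{\rm op}(n)=O(n^{1.98})$.

**Theorem 2.** Let $\gamma<1.725$ be the solution of $2\cdot 2^{-\gamma}+(7/12)^\gamma=1$. For every $n\ge1$ there is an $n$-universal stacked triangulation with at most $((2n)^\gamma+5)/2$ vertices. In particular, $u_{\rm pl}(n)=O(n^{1.725})$.

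**Theorem 3.** $u_{\rm op}(n)=\Omega(n^{1.48})$ and $u_{\rm pl}(n)=\Omega(n^{1.29})$.

Thus the question of [2] has a positive answer even for outerplanar hosts, while planar hosts of order $n^{1+o(1)}$ do not exist. The exact exponents remain open.

The proofs are self-contained, but they use several earlier ideas.

- Recursive embeddings into stacked triangulations and outerplanar gadgets come from [2].
- Splitting a path at a weighted median, stopping a heavy path at an unbalanced threshold, and attaching gadgets of harmonically decreasing sizes come from work on universal trees [4, 5, 6].
- The lower bound combines degree counting as in [3] with recursive padding as in [4].

The gain in the upper bounds comes from using each part of the host for several purposes. In the outerplanar construction, the same gadget can carry a piece of a path, one large subtree, or many smaller subtrees.

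Throughout, $\log=\log_2$ and $\log^+y=\max(0,\log y)$. The *size* of a tree is its number of vertices.

## 2. The outerplanar construction

### 2.1 Gadgets

For every real $s>0$ we define two gadgets of *scale* $s$. The gadget $R(s)$ has two adjacent terminals $a,b$, and the gadget $B(s)$ has one terminal $a$. All other vertices are *inner*.

If $s<1$, then $R(s)$ is the edge $ab$ and $B(s)$ is the vertex $a$. If $s\ge1$, each gadget has an inner vertex $x$, its *centre*, and two subgadgets called its *sides*.

- For $R(s)$, take the triangle $abx$. Glue one copy of $R(s/2)$ on $ax$ and another on $xb$.
- For $B(s)$, take the edge $ax$. Glue a copy of $R(s/2)$ and a copy of $R(3s/8)$ on this edge.

Gluing identifies the terminal edge of the copy with the given edge. In both gadgets we also attach at $x$ the *bouquet of scale $s$*. It consists of one copy of each of
$$B(2s/3)\qquad\text{and}\qquad B\big(s/(2i)\big)\quad\text{for integers } 3\le i\le s/2,$$
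with their terminals identified with $x$.

**Lemma 4.** The gadgets are outerplanar and have $O(s^{1.98})$ inner vertices.

*Proof.* We show inductively that $R(s)$ can be drawn with its vertices on a line, $a$ first and $b$ last, and its edges as noncrossing arcs above the line. The bouquet consists of outerplanar graphs glued at one vertex, so it has such a drawing with $x$ first. Use the order
$$a,\quad \text{first side},\quad x,\quad \text{bouquet},\quad \text{second side},\quad b,$$
listing only the inner vertices of the sides and the bouquet. For $B(s)$, use the same order on a circle, with $b$ identified with $a$.

Put $\theta=1.98$. We have
$$2^{-\theta}<0.2535,\qquad (3/8)^\theta<0.1435,\qquad (2/3)^\theta<0.4481.$$
By convexity,
$$\sum_{i\ge3}(2i)^{-\theta}\le 2^{-\theta}\Big(3^{-\theta}+4^{-\theta}+\int_{4.5}^\infty y^{-\theta}\,dy\Big)<0.2535\cdot0.4116<0.1045.$$

Let $C=2000$. We claim that $B(s)$ has at most $Cs^\theta$ inner vertices and $R(s)$ has at most $\frac98Cs^\theta$. This is trivial for $s<1$. For $s\ge1$, the centre contributes $1\le0.0005\,Cs^\theta$. By induction the bouquet contributes at most $0.5526\,Cs^\theta$. The claim now follows from
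$$0.0005+0.5526+\tfrac98(0.2535+0.1435)<1,$$
$$0.0005+0.5526+\tfrac98(0.2535+0.2535)<\tfrac98.\qquad\square$$

### 2.2 What the gadgets can hold

A *branch* is a nonempty rooted tree. To *place a branch at a terminal $v$* of a gadget is to embed it into the inner vertices with its root adjacent to $v$.

A *link* is either empty or a tree with two marked vertices, which may coincide. To *place a link* in $R(s)$ is to embed it into the inner vertices with the first marked vertex adjacent to $a$ and the second adjacent to $b$. The empty link represents the edge $ab$ and uses no inner vertex. By symmetry, the roles of $a$ and $b$ may be exchanged.

A placement *leaves $R(t)$ at $v$* if the gadget contains a copy of $R(t)$ that has $v$ as a terminal and whose inner vertices are unused inner vertices of the gadget.

**Proposition 5.** The following hold for every $s>0$.

**(A)** Every link of size at most $2s/3$ can be placed in $R(s)$. If its size is at most $s/3$, the placement can leave $R(s/2)$ at either prescribed terminal.

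**(B)** Every branch of size $k\le s$ can be placed at any terminal $v$ of $R(s)$ or $B(s)$. If $k\le2s/3$, the placement can leave $R(s/2)$ at $v$. In $B(s)$, if $k\le s/2$, it can leave both sides $R(s/2)$ and $R(3s/8)$ at $v$.

By (B), the graph $B(n)$ is $n$-universal. Proposition 5 and Lemma 4 therefore imply Theorem 1.

The main step is a packing lemma.

**Lemma 6.** Let $s\ge1$, and assume (B) for all scales at most $2s/3$. Suppose that a vertex $x$ carries the bouquet of scale $s$ and is a terminal of the extra gadgets in one row of the table below. Suppose that all these gadgets have pairwise disjoint sets of inner vertices.

| Row | Extra gadgets | $w$ |
|---|---|---|
| 1 | none | $1/2$ |
| 2 | $R(s/4)$ | $2/3$ |
| 3 | $R(3s/8)$ | $3/4$ |
| 4 | $R(s/2)$ | $7/8$ |
| 5 | $R(s/2)$, and either $R(3s/16)$ or $R(s/4)$ | $1$ |

Then any family of branches, each of size at most $2s/3$ and of total size less than $ws$, can be placed disjointly at $x$.

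*Proof.* Maintain a pool of unused gadgets with terminal $x$. Initially it consists of the bouquet gadgets and the extra gadgets.

Process the branches in nonincreasing order of size. For a branch of size $k$, choose a pool gadget of smallest scale among those of scale at least $k$. Place the branch using the strongest applicable form of (B). Then replace that gadget in the pool by the zero, one or two gadgets that (B) leaves at $x$.

Suppose the procedure fails at a branch of size $m$. All branches already placed have size at least $m$. Moreover,

> every gadget of scale at least $m$ that ever entered the pool has been used.

The *load* of a gadget is the total size of the branches placed in it, including those placed later in the subgadgets it left. Let $L$ be $m$ plus the loads of the initial gadgets. Then $L<ws$ by hypothesis. We obtain a contradiction by proving $L\ge ws$.

**Case 1: $m>s/6$.** Measure all sizes and scales in units of $s$, so $1/6<m\le2/3$. The gadget $B(2/3)$ has been used. Let $\ell\ge m$ be its load, and let $k$ be the size of the first branch placed in it. We claim that
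$$m\le\tfrac13\quad\Longrightarrow\quad \ell>\tfrac12\ \text{ or }\ \tfrac49<k\le\tfrac12. \tag{1}$$

This is clear if $k>4/9$. Otherwise the first branch left $R(1/3)$, which has been used. Thus $\ell\ge k+m$, and this exceeds $1/2$ if $k>1/3$ or $m>1/4$. If $k\le1/3$ and $m\le1/4$, the first branch also left $R(1/4)$, which has been used. Then $\ell\ge3m>1/2$. This proves (1).

By (1) and $\ell\ge m$, we always have $\ell+m>11/18$. If $m>1/4$, we have $\ell+m>2/3$. The first bound settles row 1.

In rows 2 and 3, if the extra gadget has been used, then $L>11/18+1/6=7/9>w$. If it has not been used, then $m$ exceeds its scale. In row 2 this gives $L>2/3$, and in row 3 it gives $L\ge2m>3/4$.

In rows 4 and 5 we show that $L>1$. If $m>1/2$, then $L\ge2m>1$. If $1/3<m\le1/2$, then $R(1/2)$ has been used, so $L\ge3m>1$.

Now let $m\le1/3$, and let $\ell'\ge m$ be the load of $R(1/2)$. We have $\ell'+m>1/2$. This is clear if $m>1/4$. If $m\le1/4$, then $R(1/2)$ received either a branch larger than $1/3$ or at least two branches, so $\ell'>1/3$.

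If $\ell>1/2$, we are done. Otherwise (1) gives $4/9<k\le1/2$. By the smallest-scale rule, $R(1/2)$ was used before $B(2/3)$, so $\ell'\ge k$. Hence $L\ge2k+m>1$.

**Case 2: $N:=s/m\ge6$.** Measure all sizes and scales in units of $m$. We use the inequality
$$\log y\le \frac{y}{e\ln2}<\frac{8y}{15}\qquad(y>0). \tag{2}$$

Every gadget that ever entered the pool satisfies the corresponding bound
$$\operatorname{load}R(z)\ge\log z,\qquad \operatorname{load}B(z)\ge\log(3z^2/8). \tag{3}$$
For $z<1$ the right sides are negative. For $z\ge1$ the gadget has been used. Let $k\ge1$ be the size of its first branch.

For $R(z)$, either $k>2z/3\ge\log z$, or the branch left $R(z/2)$. In the latter case induction gives a load of at least $1+\log(z/2)=\log z$.

For $B(z)$ there are three possibilities.

- If $k>2z/3$, then (2) gives $\log(3z^2/8)\le2\log(5z/8)\le2z/3<k$.
- If $z/2<k\le2z/3$, the load is at least $z/2+\log(z/2)\ge\log(3z/4)+\log(z/2)=\log(3z^2/8)$.
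- If $k\le z/2$, the load is at least $1+\log(z/2)+\log(3z/8)=\log(3z^2/8)$.

This proves (3).

Let $D$ be $1$ plus the total load of the bouquet. We next prove
$$D+\log(3N^2/32)\ge N. \tag{4}$$

Put $q=\sqrt3N/8$. By (3), the gadget $B(2N/3)$ has load at least $\log(N^2/6)$. For each integer $3\le i\le N/2$, the bouquet contains $B(N/(2i))$, and this gadget has been used. Its load is at least
$$\max\Big(1,\log\frac{3N^2}{32i^2}\Big)=1+2\log^+(q/i).$$
Since $q<N/2$, the left side of (4) is therefore at least
$$4\log N-7+\lfloor N/2\rfloor+2\sum_{i\ge3}\log^+(q/i). \tag{5}$$

For $6\le N\le8$, expression (5) is at least $4\log N-4$. This is at least $N$ by concavity, since equality holds at $N=4$ and $N=8$.

For $N\ge8$, use $\lfloor N/2\rfloor\ge N/2-1$. Then (5) is at least $N+2\Psi(q)$, where $q\ge\sqrt3$ and
$$\Psi(q)=\log\frac{4q^2}{3}-\frac{2q}{\sqrt3}+\sum_{i\ge3}\log^+(q/i).$$
The function $\Psi$ is concave on $[\sqrt3,3]$ and on $[j,j+1]$ for each integer $j\ge3$. We have $\Psi(\sqrt3)=0$ and $\Psi(3)=\log12-2\sqrt3>0$. For integers $j\ge3$,
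$$\Psi(j+1)-\Psi(j)=j\log\Big(1+\frac1j\Big)-\frac2{\sqrt3}\ge\log\frac{64}{27}-\frac2{\sqrt3}>0.$$
Thus $\Psi\ge0$ on $[\sqrt3,\infty)$, proving (4).

Finally, note that
$$\log(3N^2/32)=\log(3N/8)+\log(N/4)=\log(N/2)+\log(3N/16).$$
Adding the loads of the extra gadgets to $D$, and using (2), (3) and (4), gives:

- Rows 1 and 2: $L\ge D\ge N-N/5-2N/15=2N/3$.
- Row 3: $L\ge N-\log(N/4)\ge13N/15$.
- Row 4: $L\ge N-\log(3N/16)\ge9N/10$.
- Row 5: $L\ge N$.

In every row $L\ge wN$, the required contradiction. $\square$

### 2.3 Proof of Proposition 5

For $s<1$ the statement is trivial. Let $s\ge1$, and assume inductively that it holds for all scales at most $2s/3$. Lemma 6 is then available at the centre $x$, and "row" refers to its table.

**Proof of (A).** The empty link needs no argument. For a nonempty link, consider the path between its marked vertices. Give each path vertex weight one plus the total size of the branches hanging from it. Map a weighted median of this path to $x$.

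Deleting this vertex leaves two links, each of size at most $s/3$, and branches of total size $h<2s/3$. Place the two links in the corresponding sides by induction.

If $h<s/2$, place the branches by row 1. Otherwise each of the two links has size less than $s/6$. One of them can then be placed so as to leave $R(s/4)$ at $x$, and row 2 applies.

For the second assertion, suppose by symmetry that the prescribed terminal is $a$. Map the first marked vertex to $x$. What remains is a link and some branches, of total size less than $s/3$. Place the link in the side on $xb$ and the branches by row 1. The side on $ax$ is unused.

**Proof of (B).** By symmetry let $v=a$.

First suppose $k\le2s/3$. Map the root to $x$. The subtrees of its children have total size less than $2s/3$.

- In $R(s)$, use row 4 with the side on $xb$. This leaves the side on $ax$.
- In $B(s)$, use row 3. This leaves the side $R(s/2)$.
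- In $B(s)$ with $k\le s/2$, use row 1 instead. This leaves both sides.

For general $k\le s$, start at the root and descend to a child as long as some child has a subtree of size greater than $2s/3$. Map the final vertex $z$ to $x$.

The part outside the subtree of $z$ is a link of size $p<s/3$. It is empty if $z$ is the root, and otherwise its marked vertices are the root and the parent of $z$. The subtrees of the children of $z$ each have size at most $2s/3$, and their total size is less than $s-p$.

If the gadget is $B(s)$ and $p>s/4$, place the link in the side $R(s/2)$ and use row 3 for the branches.

In all other cases, place the link in the side on $ax$ if the gadget is $R(s)$, and in the side $R(3s/8)$ if it is $B(s)$. It fits by (A), and the other side is an unused $R(s/2)$ with terminal $x$. If $p>s/8$, use row 4. If $p\le s/8$, then by (A) the link can be placed so as to leave $R(s/4)$ or $R(3s/16)$ at $x$, and we use row 5.

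This proves Proposition 5 and Theorem 1. $\square$

## 3. The planar construction

For real $s>0$, we define a stacked triangulation $S(s)$ with outer corners $a,b,c$. The corner $c$ is its *apex*.

If $s<1$, then $S(s)$ is a triangle. Otherwise, insert a vertex $x$ adjacent to $a,b,c$, and fill the three resulting triangles as follows:

- $X$ is a copy of $S(s/2)$ in $acx$;
- $Y$ is a copy of $S(s/2)$ in $bcx$;
- $Z$ is a copy of $S(7s/12)$ in $abx$.

Each copy has its apex at $x$. We call these copies the *cells*.

The number $f(s)$ of bounded faces is $1$ for $s<1$. For $s\ge1$ it satisfies $f(s)=2f(s/2)+f(7s/12)$. Induction gives $f(s)\le(2s)^\gamma$ for $s\ge1/2$. The number of vertices is $(f(s)+5)/2$. Also $\gamma<1.725$, because
$$2^{-0.725}+(7/12)^{1.725}<0.6051+0.3947<1.$$

Let $A$ be a nonempty set of corners. An *$A$-task* is a forest whose vertex set includes $A$. The vertices of $A$ are its *terminals*. The *weight* of any part of the forest is its number of nonterminal vertices. To *solve* the task is to embed the forest, fixing $A$ and mapping all other vertices to interior vertices.

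**Proposition 7.** The graph $S(s)$ solves every $A$-task whose weight is at most the following bound.

| $A$ | one corner | $\{a,c\}$ or $\{b,c\}$ | $\{a,b\}$ | $\{a,b,c\}$ |
|---|---|---|---|---|
| Bound | $s$ | $5s/6$ | $3s/4$ | $s/2$ |

Theorem 2 follows by taking $s=n$ and declaring one vertex of the given tree to be a terminal.

We need one elementary fact.

**Splitting fact.** Let $\alpha,\beta\ge0$, and take items of nonnegative weights with total at most $\alpha+\beta$. After setting aside at most one item, the others can be divided into two groups of weights at most $\alpha$ and $\beta$, respectively.

To see this, put items into the first group until the next item would make its weight exceed $\alpha$. Set that item aside, and put all remaining items into the second group.

### Proof of Proposition 7

For $s<1$ all the tasks have weight zero. Let $s\ge1$, and measure weight in units of $s/12$. The four bounds become $w=12,10,9,6$. By induction, each cell solves tasks of the following weights:

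- $6$ for any one of its corners, increased to $7$ in $Z$;
- $5$ for two corners including $x$;
- $4.5$ for any two corners;
- $3$ for all three corners.

Let $F$ be an $A$-task of weight at most $w$. By adding edges, we may assume that $F$ is a tree.

We will map at most one nonterminal vertex to $x$. After deleting that vertex and the terminals, we assign each remaining component to a cell whose corners include the images of all its neighbours. It suffices to respect the weight bounds above, because $a,b,c,x$ are pairwise adjacent. *Sending* a part of $F$ to a cell means assigning to that cell all the remaining components in this part.

Let $K$ be the minimal subtree of $F$ containing $A$. The *branches at $v\in V(K)$* are the components of $F-V(K)$ adjacent to $v$, each rooted at its neighbour of $v$.

Give each vertex of $K$ its own weight plus the weights of its branches, and let $z$ be a weighted centroid of $K$. Every component of $F-z$ containing a terminal then has weight at most $w/2$. The other components of $F-z$ are the branches at $z$. Denote their union by $H$.

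#### Three terminals

Here $w=6$. We use only that each cell solves one-corner tasks of weight $6$ and arbitrary tasks of weight $3$. The three corners therefore play symmetric roles.

Suppose that $z$ is a terminal, say $a$. Let $D$ be the component of $F-a$ containing $b$. Map the unique neighbour of $a$ in $D$ to $x$, unless that neighbour is a terminal. Send $D$ to the cell $bcx$, and send $H$ to $abx$. If $c\notin D$, send the component containing $c$ to $acx$.

Suppose that $z$ is not a terminal. Map it to $x$. Two or three components of $F-z$ contain terminals.

If there are two, send the one containing two terminals to the cell with those two corners. Send the other component and $H$ to the other two cells, one each.

If there are three, these components and $H$ form four parts. Merge the two lightest parts, whose total weight is at most $3$. If both contain terminals, proceed as in the preceding paragraph. Otherwise we have three parts, each of weight at most $3$ and containing one terminal. Send the parts containing $a,b,c$ to $X,Z,Y$, respectively.

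#### One or two terminals

By the symmetry between $a$ and $b$, it suffices to treat the following sets $A$. In each row we specify two cells $M,W$ and two numbers $\alpha,\beta$.

| $A$ | $w$ | $M$ | $\alpha$ | $W$ | $\beta$ |
|---|---|---|---|---|---|
| $\{a\}$ or $\{c\}$ | 12 | $X$ | 5 | $Z$ | 7 |
| $\{a,c\}$ | 10 | $X$ | 3 | $Z$ | 7 |
| $\{a,b\}$ | 9 | $Z$ | 3 | $X$ | 6 |

In every row $\alpha+\beta=w$. The cell $M$ solves $(A\cup\{x\})$-tasks of weight $\alpha$ and $A$-tasks of weight $w-6$. The cell $W$ solves $\{x\}$-tasks of weight $\beta$. The third cell is $Y$.

**Case 1: some branch, at any vertex of $K$, has weight greater than $\beta$.** In this branch, choose a deepest vertex $v$ whose descendant subtree has weight greater than $\beta$. Map $v$ to $x$. The part of $F$ outside this subtree has weight $p<\alpha$. Each subtree rooted at a child of $v$ has weight at most $\beta$.

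Apply the splitting fact to these child subtrees, with bounds $\alpha-p$ and $\beta$. Send the first group and the outside part to $M$.

The second group and the set-aside subtree, which may be empty, each have weight at most $\beta$. Send the heavier of them to $W$. The lighter has weight at most $w/2\le6$, so it can be sent to $Y$.

In the remaining cases every branch has weight at most $\beta\le7$.

**Case 2: $z$ is not a terminal.** Then $A=\{a,t\}$ with $t\in\{b,c\}$. Map $z$ to $x$. The components of $F-z$ containing $a$ and $t$ are distinct, and have weights $d_a,d_t\le5$.

Apply the splitting fact to the branches at $z$, with bounds $5-d_a$ and $5-d_t$. Send the first group and the component containing $a$ to $X$. Send the second group and the component containing $t$ to $Y$. Send the set-aside branch to $Z$.

**Case 3: $z$ is a terminal.** Let $U$ be the cell other than $M$ having $z$ as a corner. Let $V$ be the cell that does not have $z$ as a corner.

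If there is a second terminal $t$, it is a corner of $V$. In that case let $D$ be the component of $F-z$ containing $t$. Otherwise let $D$ be empty. Its weight $d$ is at most $5$. There are three possibilities.

1. *$H$ has weight at most $6$.* Send $H$ to $U$. If $D$ is nonempty, map the neighbour of $z$ in $D$ to $x$, unless that neighbour is $t$. Send $D$ to $V$, where it gives a $\{t,x\}$-task of weight at most $5$.

2. *Some branch at $z$ has weight greater than $6$.* Then $\beta=7$ and $M=X$. Map the root of this branch to $x$, and send the rest of the branch to $Z$. Everything else is an $A$-task of weight less than $w-6$, which we send to $M$.

3. *$H$ has weight greater than $6$, but every branch at $z$ has weight at most $6$.* Then $d<w-6$. Apply the splitting fact to these branches, with bounds $w-6-d$ and $6$. Send the first group and $D$ to $M$, and the second group to $U$. If a branch was set aside, map its root to $x$ and send the rest of it to $V$.

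This proves Proposition 7 and Theorem 2. $\square$

## 4. Lower bounds

For a graph $G$, let $V_d$ be its set of vertices of degree at least $d$. The key observation is that the high-degree vertices of a universal graph themselves induce a universal graph.

**Lemma 8.** If $G$ is $n$-universal and $d$ is an integer with $1\le d\le n/2$, then $G[V_d]$ is $\lfloor n/d\rfloor$-universal.

*Proof.* Let $T$ be a tree with $k=\lfloor n/d\rfloor\ge2$ vertices. Attach $d-1$ new leaves to every vertex. The resulting tree has $dk\le n$ vertices, and each original vertex has degree at least $d$. Any embedding of it in $G$ maps $T$ into $G[V_d]$. $\square$

We combine this with two degree inequalities of a standard kind.

**Lemma 9.** Let $G$ have $N\ge3$ vertices. If $G$ is planar, then $\sum_{d\ge7}|V_d|\le2N$. If $G$ is outerplanar, then $\sum_{d\ge5}|V_d|\le N$.

*Proof.* For every integer $t\ge0$,
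$$\sum_{d>t}|V_d|=\sum_{v\in V_{t+1}}(\deg v-t).$$
It therefore suffices to show that, for every vertex set $S$, the sum $\sum_{v\in S}\deg v$ is at most $2N+6|S|$ in the planar case and at most $N+4|S|$ in the outerplanar case. Write $e(S)$ for the number of edges of $G[S]$.

In a planar graph, $e(S)\le3|S|$. The edges between $S$ and its complement form a bipartite planar graph, so there are at most $2N$ of them. This gives the first bound.

In the outerplanar case, adding edges only increases degrees, so we may assume that $G$ is a triangulated convex $N$-gon. Let $t_j$ count its triangles with exactly $j$ vertices in $S$. A vertex $v$ lies in $\deg v-1$ triangles, and there are $N-2$ triangles. Hence
$$\sum_{v\in S}\deg v=|S|+t_1+2t_2+3t_3\le|S|+N+t_2+2t_3.$$

Each edge lies in at most two triangles, so $t_2+3t_3\le2e(S)$. No cycle encloses a vertex, so the bounded faces of $G[S]$ are exactly the $t_3$ triangles. Euler's formula gives $e(S)\le|S|+t_3$. Also $t_3\le|S|$, since these triangles have disjoint interiors and their vertices are among $|S|$ points in convex position. Therefore
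$$t_2+2t_3\le2e(S)-t_3\le2|S|+t_3\le3|S|.\qquad\square$$

### Proof of Theorem 3

Apply Lemmas 8 and 9 to a smallest host. Induced subgraphs preserve planarity and outerplanarity, so
$$u_{\rm pl}(n)\ge\frac12\sum_{7\le d\le n/2}u_{\rm pl}(\lfloor n/d\rfloor),\qquad
u_{\rm op}(n)\ge\sum_{5\le d\le n/2}u_{\rm op}(\lfloor n/d\rfloor). \tag{6}$$

For $\lambda>1$ and a positive integer $t$, convexity gives
$$\sum_{d\ge t}d^{-\lambda}\ge\int_t^\infty y^{-\lambda}\,dy+\tfrac12t^{-\lambda}.$$
In particular,
$$\sum_{d\ge7}d^{-1.29}\ge7^{-0.29}\Big(\frac1{0.29}+\frac1{14}\Big)>0.5687\cdot3.519>2,$$
$$\sum_{d\ge5}d^{-1.48}\ge5^{-0.48}\Big(\frac1{0.48}+\frac1{10}\Big)>0.4618\cdot2.183>1.$$

For the planar bound, put $\lambda=1.29$. Choose an integer $J$ with $\sum_{d=7}^Jd^{-\lambda}\ge2$, and put $\varepsilon=(2J)^{-\lambda}$. We prove $u_{\rm pl}(n)\ge\varepsilon(n+1)^\lambda$ by induction on $n\ge1$.

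This is trivial for $n<2J$. For $n\ge2J$, use (6) and $\lfloor n/d\rfloor+1\ge(n+1)/d$ to obtain
$$u_{\rm pl}(n)\ge\frac{\varepsilon}{2}(n+1)^\lambda\sum_{d=7}^Jd^{-\lambda}\ge\varepsilon(n+1)^\lambda.$$

The outerplanar bound follows by the same induction, with $\lambda=1.48$ and $J$ chosen so that $\sum_{d=5}^Jd^{-\lambda}\ge1$. $\square$
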